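\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\scr}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LPOPT}{\mathrm{LPOPT}}
\newcommand{\ee}{\mathrm{e}}

\title{Bipartite Stochastic Matching:\\ A Direct Proof of the Configuration LP Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit online stochastic matching with commitment and arbitrary patience, as studied by Borodin, MacRury and Rakheja. Their central theorem states that a configuration LP upper bounds the best adaptive probing strategy, even when that strategy moves back and forth between online vertices. Earlier proofs introduce an auxiliary probing problem and then establish a structural property of its optimum. We instead write down the LP solution directly. At each online vertex, it is the distribution of the list of edges that the strategy would probe there if all of those probes failed. Verifying this takes one paragraph. For a complete account, we also give short proofs of the four competitive ratios which rest on the theorem:
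\begin{enumerate}
\item $1-1/\ee$ for a known graph with offline vertex weights, in adversarial order.
\item $1-1/\ee$ for a known graph with edge weights, in random order.
\item $1-1/\ee$ for known i.i.d.\ arrivals with edge weights.
\item $1/\ee$ for an unknown graph with edge weights, in random order.
\end{enumerate}
The algorithms are the original ones, and the last ratio holds for every number of arrivals.
\end{abstract}

\tableofcontents

\section{Introduction}

In a stochastic probing problem, an algorithm must test the parts of its input before it can use them, and its tests are limited. For matchings, this model goes back to Chen et al.~\cite{Chen}. Each edge exists with a known probability, each vertex tolerates a bounded number of probes, and a successful probe commits the algorithm to the edge. Bansal et al.~\cite{Bansal} formulated a bipartite version in which one side arrives online. One may think of customers who are shown a few products, one at a time, and who buy the first one they like.

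Borodin, MacRury and Rakheja~\cite{BMR20} obtained competitive ratios for this problem in four settings, all from one linear program. The LP has a variable for each list of edges that an online vertex may probe, and so its solutions are easy to carry out online. The difficulty lies in showing that it bounds the offline benchmark, which may interleave the probes of different vertices.

Our contribution is an elementary proof of this bound (Section~\ref{sec:relax}). We then derive the four ratios from it. Those derivations are condensed forms of known arguments, which we credit as they appear. No outside result is used, except for the ellipsoid method in the bound on running time.

\section{Preliminaries and Techniques}\label{sec:prelim}

A \textbf{stochastic graph} $G=(U,V,E)$ has offline vertices $U$, online vertices $V$, and edges $E=U\times V$. We write $\partial(v)$ for the set of edges at $v$. Each edge $e$ has a weight $w_e\ge 0$, and its \textbf{state} is \textbf{active} with probability $p_e\in[0,1]$ and \textbf{inactive} otherwise, independently of all other edges. Each $v\in V$ has an integer \textbf{patience} $\ell_v\ge1$.

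A \textbf{probing algorithm} reveals the states of distinct edges one at a time, adaptively and possibly using private coins. It may probe at most $\ell_v$ edges of $\partial(v)$. It must \textbf{respect commitment}: a probed edge joins the matching $\scr{M}$ exactly when it is active and both of its endpoints are unmatched. The \textbf{committal benchmark} is a probing algorithm which knows $G$ and maximizes the expected weight $\mb{E}[w(\scr{M})]$. Its value is $\OPT(G)$. No restriction is placed on the order of its probes.

An \textbf{online probing algorithm} receives the vertices of $V$ one by one, together with their weights, probabilities and patience, and must finish with each vertex before the next arrives. The order is either \textbf{adversarial} or uniformly random (the \textbf{random order model}, or ROM). Such an algorithm is \textbf{non-adaptive} if its probes at each vertex do not depend on the states revealed at earlier vertices.

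\subsection{A Review of the Known Proofs}

The obvious way to turn the benchmark into an LP solution is to take the distribution of the list of edges it probes at $v$. This fails because the list depends on the states of those same edges, whereas the LP values a list as though it were chosen in advance.

To avoid this, \cite{BMR20} introduces a \emph{relaxed} problem, in which offline vertices are matched at most once in expectation. It encodes that problem by a second exponential-size LP, justifies that LP through a correlation inequality, and applies a decomposition theorem of Gamlath et al.~\cite{GKS} to find a non-adaptive optimum. The results were later extended in~\cite{BMR21,BM}. The proof in~\cite{BMR21} retains the relaxed problem, and identifies the existence of a non-adaptive optimum as the hardest step of that paper. The most recent proof we know, by Derakhshan, Ghasemi and MacRury~\cite{DGM}, covers a more general model. It also passes to a relaxed problem, and shows that some optimal policy for it handles the vertices one after another. Brubach et al.~\cite{BGMS} found the same LP independently, and compare it with the weaker benchmark which cannot interleave.

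Our proof uses no relaxed problem, second LP or decomposition theorem, and it does not use duality. We record the list that the benchmark \emph{would} probe at $v$ if every probe at $v$ failed. This list is independent of the states at $v$, yet together with them it determines the partner of $v$.

Related devices have been used for other purposes. The closest is due to Huang et al.~\cite{Huang}. For unit patience, and a benchmark which follows the arrival order, they justify a different configuration LP using the set of arrivals that an \emph{offline} vertex would receive if it never succeeded. Conditioning on the outcomes at all other vertices is central to the work of Goyal and Udwani~\cite{GU}. In their analysis of the greedy algorithm with patience, Niazadeh and Udwani~\cite{NU} treat the probes which an interleaving benchmark makes at one arrival as a feasible strategy for that arrival. What we add is the observation that the all-failure list of an online vertex gives an exact solution to the LP of~\cite{BMR20}.

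\subsection{Defining the LP}

Let $\scr{C}_v$ be the set of strings of at most $\ell_v$ distinct edges of $\partial(v)$, including the empty string. For $\bm{s}=(e_1,\ldots,e_k)\in\scr{C}_v$, let $g_e(\bm{s})$ be the probability that $e$ is the first active edge of $\bm{s}$. Thus
\[
g_{e_i}(\bm{s})=p_{e_i}\prod_{j<i}(1-p_{e_j}),
\]
and $g_e(\bm{s})=0$ if $e$ does not occur in $\bm{s}$. The configuration LP chooses a distribution $x_v$ on $\scr{C}_v$ for each $v$:
\begin{align}
\text{maximize}\quad & \sum_{e\in E} w_e z_e \tag{LP-config}\label{LP}\\
\text{subject to}\quad & z_e=\sum_{\bm{s}\in\scr{C}_v} g_e(\bm{s})\,x_v(\bm{s}) && \forall v\in V,\ e\in\partial(v) \label{eq:z}\\
& \sum_{v\in V} z_{u,v}\le 1 && \forall u\in U \label{eq:load}\\
& \sum_{\bm{s}\in\scr{C}_v} x_v(\bm{s})=1,\quad x_v\ge 0 && \forall v\in V. \label{eq:dist}
\end{align}
This is the program called LP-new in~\cite{BMR20}, with the probability of passing assigned to the empty string. We denote its optimum by $\LPOPT(G)$. The main theorem is the following.

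\begin{theorem}\label{thm:main}
Let $\scr{M}$ be the matching built by any probing algorithm on $G$. Then \ref{LP} has a feasible solution with $z_e=\mb{P}[e\in\scr{M}]$ for all $e\in E$. In particular,
\[
\OPT(G)\le\LPOPT(G).
\]
\end{theorem}

All four online algorithms use the following subroutine from~\cite{BMR20}. It takes a set $A$ of acceptable edges, which is all of $\partial(v)$ unless we say otherwise. The other edges are simulated, so commitment never forces us to take one.

\begin{algorithm}[H]
\caption{\textsc{VertexProbe}}
\begin{algorithmic}[1]
\Statex Input a vertex $v$, a distribution $x_v$ on $\scr{C}_v$, and a set $A\subseteq\partial(v)$.
\State Draw $\bm{s}$ from $x_v$.
\For{each edge $e=(u,v)$ of $\bm{s}$, in order}
\State If $e\in A$, probe $e$. Otherwise, toss a coin which succeeds with probability $p_e$.
\If{the probe or the coin succeeds}
\State Say that $v$ \textbf{proposes} to $u$.
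\State Add $e$ to $\scr{M}$ if $e\in A$ and $u$ is unmatched. In either case, stop.
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

The subroutine respects patience and commitment. Since probes and coins have the same distribution, \eqref{eq:z} gives the next lemma.

\begin{lemma}\label{lem:propose}
Conditional on $A$ and on everything before the call, $v$ proposes to $u$ with probability $z_{u,v}$.
\end{lemma}

Given an LP solution, we write $c_u:=\sum_{v}w_{u,v}z_{u,v}$, so that its objective value is $\sum_u c_u$.

\subsection{An Overview of the Results}

Theorem~\ref{thm:main} is proven in Section~\ref{sec:relax}. It yields the four ratios of~\cite{BMR20}, for arbitrary probabilities and patience, against the committal benchmark:
\begin{enumerate}
\item Theorem~\ref{thm:adv}: $1-1/\ee$ for a known graph, offline vertex weights and adversarial order.
\item Theorem~\ref{thm:rom}: $1-1/\ee$ for a known graph, edge weights and the ROM.
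\item Theorem~\ref{thm:iid}: $1-1/\ee$ for known i.i.d.\ arrivals and edge weights.
\item Theorem~\ref{thm:sec}: $1/\ee$ for an unknown graph, edge weights and the ROM.
\end{enumerate}
Each algorithm is non-adaptive. Each is also efficient, since the LP can be solved in polynomial time (Appendix~\ref{app:solve}).

\section{Relaxing the Committal Benchmark}\label{sec:relax}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An edge with a matched endpoint can never join $\scr{M}$. We may therefore replace each probe of such an edge by a private coin of the same bias, without changing the distribution of $\scr{M}$. After this change, every probed edge which is active joins $\scr{M}$.

Fix $v\in V$. Alongside the real run of the algorithm, consider the \textbf{failing run} for $v$. It uses the same coins and the same states outside $\partial(v)$, but answers ``inactive'' to every probe of $\partial(v)$.\footnote{If $p_e=1$, the algorithm may have no prescribed response to this answer. In that case, let it stop.} Let $\bm{S}_v\in\scr{C}_v$ list the edges of $\partial(v)$ probed in the failing run, in order, and set
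\[
x_v(\bm{s}):=\mb{P}[\bm{S}_v=\bm{s}].
\]
The two runs agree up to the first probe of an edge of $\partial(v)$ which is really active, and the real run then matches that edge. If there is no such probe, they agree throughout and $v$ stays unmatched. Hence $e\in\partial(v)$ lies in $\scr{M}$ exactly when it is the first active edge of $\bm{S}_v$. The failing run never reads the states of $\partial(v)$, so $\bm{S}_v$ is independent of them. Therefore,
\[
\mb{P}[e\in\scr{M}]=\sum_{\bm{s}\in\scr{C}_v}g_e(\bm{s})\,x_v(\bm{s})=z_e .
\]

Finally, each $x_v$ is a distribution, $\sum_v z_{u,v}=\mb{P}[u\text{ is matched}]\le1$ for each $u\in U$, and the objective value is $\sum_e w_ez_e=\mb{E}[w(\scr{M})]$.
\end{proof}

The strings of different vertices may be dependent. This does no harm, as the LP only involves the distribution of each one separately. The next example shows the construction on the kind of interleaving which~\cite{BMR21} gives as the obstacle to a direct proof.

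\begin{example}
An algorithm probes $(a,v)$, then $(b,v')$, and then $(b,v)$, stopping at its first success. Here $\bm{S}_v$ is the one-edge string $((a,v))$ if $(b,v')$ is active, and is $((a,v),(b,v))$ otherwise. This is so even on outcomes where the real run never looks at $(b,v')$. We get $z_{b,v}=(1-p_{b,v'})(1-p_{a,v})\,p_{b,v}$, which is indeed the probability that $(b,v)$ is matched.
\end{example}

\begin{remark}
The proof uses patience only to ensure that $\bm{S}_v\in\scr{C}_v$, so it applies unchanged to the downward-closed probing constraints of~\cite{BMR21,BM}. Also, the real run probes $e\in\partial(v)$ exactly when $e$ occurs in $\bm{S}_v$ and all earlier entries are inactive. Our solution thus reproduces the probing probabilities too, and satisfies in expectation any patience constraints which the algorithm obeys on $U$. Letting $\bm{S}_v$ list edge--action pairs, for a finite set of actions, gives the relaxation theorem of~\cite{DGM}.
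\end{remark}

\section{Known Stochastic Graphs: Adversarial and ROM Arrivals}

In this section $G$ is known, and the algorithm begins by computing an optimal solution to \ref{LP}. By Theorem~\ref{thm:main}, it suffices to collect expected weight $(1-1/\ee)\,c_u$ at each $u\in U$.

\subsection{Adversarial Arrivals}

\begin{theorem}\label{thm:adv}
Suppose that $w_{u,v}=w_u$ for all edges, and that each arrival $v$ runs \textsc{VertexProbe} with $x_v$. Then $\mb{E}[w(\scr{M})]\ge(1-1/\ee)\,\OPT(G)$ for every arrival order.
\end{theorem}

\begin{proof}
We argue as in~\cite{BMR20}. A vertex $u$ is matched exactly when it receives a proposal. Set $Z:=\sum_v z_{u,v}\le1$, so that $c_u=w_uZ$. By Lemma~\ref{lem:propose} and concavity,
\[
\mb{P}[u\text{ is matched}]=1-\prod_{v\in V}(1-z_{u,v})\ge1-\ee^{-Z}\ge(1-1/\ee)\,Z. \qedhere
\]
\end{proof}

\subsection{Random Order Arrivals}

The algorithm draws $|V|$ independent uniform numbers in $[0,1]$, and assigns them to the arrivals in increasing order. In the ROM, the resulting \textbf{arrival times} $(Y_v)_{v\in V}$ are independent and uniform. Following Ehsani et al.~\cite{EHKS} and Gamlath et al.~\cite{GKS}, each $u\in U$ is given the falling price
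\[
\theta_u(t):=(1-\ee^{t-1})\,c_u=\int_t^1 c_u\,\ee^{y-1}\,dy .
\]

\begin{theorem}\label{thm:rom}
Suppose that each arrival $v$ runs \textsc{VertexProbe} with $x_v$ and $A=\{(u,v):w_{u,v}\ge\theta_u(Y_v)\}$. In the ROM, $\mb{E}[w(\scr{M})]\ge(1-1/\ee)\,\OPT(G)$ for arbitrary edge weights.
\end{theorem}

\begin{proof}
We use the split into revenue and utility from~\cite{EHKS}. Fix $u$, and let $W$ be the weight of its edge in $\scr{M}$, or $0$ if it has none. By Lemma~\ref{lem:propose}, the proposals and the arrival times are mutually independent. Call $v$ a \emph{bidder} if it proposes to $u$ and $w_{u,v}\ge\theta_u(Y_v)$, so that $u$ is matched to the earliest bidder. Let $T$ be the time of that bidder, or $1$ if there is none. The integral form of the price gives
\[
\mb{E}[\theta_u(T)]=\int_0^1 c_u\,\ee^{t-1}\,\mb{P}[T\le t]\,dt .
\]
Define $T_v$ in the same way as $T$, but ignoring $v$. Then $T_v\ge T$, and $T_v$ is independent of the time and the proposal of $v$. Almost surely, $v$ is matched to $u$ exactly when it is a bidder and $Y_v<T_v$. Since $\theta_u(1)=0$, we obtain
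\begin{align*}
\mb{E}[W-\theta_u(T)]&=\int_0^1\sum_{v\in V} z_{u,v}\,\bigl(w_{u,v}-\theta_u(t)\bigr)^+\,\mb{P}[T_v>t]\,dt\\
&\ge\int_0^1\bigl(c_u-\theta_u(t)\bigr)\,\mb{P}[T>t]\,dt=\int_0^1 c_u\,\ee^{t-1}\,\mb{P}[T>t]\,dt,
\end{align*}
where the inequality uses \eqref{eq:load}. Adding the two displays gives $\mb{E}[W]\ge\int_0^1c_u\,\ee^{t-1}\,dt=(1-1/\ee)\,c_u$.
\end{proof}

\section{Known I.I.D.\ Arrivals}

Now $G$ is a known \textbf{type graph}, with known rates $r_v>0$ whose sum is an integer $n$. Each of $n$ arrivals is independently a copy of $v\in V$ with probability $r_v/n$, and has fresh edge states. The arrivals form a random stochastic graph $\hat G$, and the benchmark is $\mb{E}[\OPT(\hat G)]$. Let $\LPOPT(G,\bm{r})$ be the optimum of \ref{LP} when the equation in \eqref{eq:dist} is replaced by $\sum_{\bm{s}}x_v(\bm{s})=r_v$.

\begin{corollary}\label{cor:iid}
$\mb{E}[\OPT(\hat G)]\le\LPOPT(G,\bm{r})$.
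\end{corollary}

\begin{proof}
For each outcome of $\hat G$, apply Theorem~\ref{thm:main} to its benchmark. Add up the variables belonging to the copies of each type, and take expectations over $\hat G$. Type $v$ has $r_v$ copies in expectation, so by linearity this is a feasible solution of value $\mb{E}[\OPT(\hat G)]$.
\end{proof}

\begin{theorem}\label{thm:iid}
Let $x$ attain $\LPOPT(G,\bm{r})$, and suppose that each arrival of type $v$ runs \textsc{VertexProbe} with $x_v/r_v$. Then $\mb{E}[w(\scr{M})]\ge(1-1/\ee)\,\mb{E}[\OPT(\hat G)]$ for arbitrary edge weights.
\end{theorem}

\begin{proof}
The calculation is that of~\cite{BSSX,BMR20}. Independently of earlier rounds, an arrival has type $v$ and proposes to $u$ with probability $z_{u,v}/n$. So $u$ is unmatched at the start of round $t$ with probability at least $(1-1/n)^{t-1}$, and in that case it gains $c_u/n$ in expectation during the round. Its expected total is at least
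\[
\frac{c_u}{n}\sum_{t=1}^n(1-1/n)^{t-1}=\bigl(1-(1-1/n)^n\bigr)\,c_u\ge(1-1/\ee)\,c_u .
\]
Sum over $u$ and apply Corollary~\ref{cor:iid}.
\end{proof}

\section{Unknown Stochastic Graphs: ROM Arrivals}

Here only $U$ and $n:=|V|$ are known in advance. For $S\subseteq V$, let $G[S]$ be the stochastic graph induced on $U\cup S$. Let $(x^S,z^S)$ be an optimal solution to \ref{LP} for $G[S]$, chosen in a way that does not depend on the order in which $S$ arrived.\footnote{For instance, list the vertices by name and run a deterministic solver. If they have no names, give them independent random labels, and condition on the labels.}

The algorithm of~\cite{BMR20}, which adapts that of Kesselheim et al.~\cite{KRTV}, passes on the first $k:=\lfloor n/\ee\rfloor$ arrivals. Each later arrival $v$ runs \textsc{VertexProbe} with $x_v^S$, where $S$ is the set of arrivals so far, including $v$.

\begin{theorem}\label{thm:sec}
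In the ROM, this algorithm satisfies $\mb{E}[w(\scr{M})]\ge\OPT(G)/\ee$ for arbitrary edge weights and every $n\ge1$.
\end{theorem}

\begin{proof}
We write the argument of~\cite{KRTV} as an induction on sets. Let $V_t$ be the set of the first $t$ arrivals. Restricting an optimal solution for $G$ to $V_t$ leaves it feasible and keeps each online vertex with probability $t/n$. Hence
\begin{equation}\label{eq:restrict}
\mb{E}[\LPOPT(G[V_t])]\ge\frac tn\,\LPOPT(G).
\end{equation}
If $n\le2$, then $k=0$, and by \eqref{eq:restrict} the first arrival alone earns at least $\LPOPT(G)/2$ in expectation. We may thus assume that $n\ge3$, so that $k\ge1$.

For $|S|=t\ge k$, let $F_u(S)$ be the probability that $u$ is unmatched after $t$ arrivals, given that $V_t=S$. We claim that $F_u(S)\ge k/t$. This is clear for $t=k$. For $t>k$, the last arrival $v$ is uniform in $S$, and given $v$, the vertices of $S\setminus\{v\}$ precede it in uniformly random order. By Lemma~\ref{lem:propose}, induction and \eqref{eq:load},
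\[
F_u(S)=\frac1t\sum_{v\in S}(1-z^S_{u,v})\,F_u(S\setminus\{v\})\ge\frac{t-1}{t}\cdot\frac{k}{t-1}=\frac kt .
\]
By the same conditioning, the expected gain in round $t>k$, given that $V_t=S$, is
\[
\frac1t\sum_{v\in S}\sum_{u\in U}w_{u,v}\,z^S_{u,v}\,F_u(S\setminus\{v\})\ge\frac{k}{t(t-1)}\,\LPOPT(G[S]).
\]
Averaging over $S$ with \eqref{eq:restrict} and summing over $t$ gives
\[
\mb{E}[w(\scr{M})]\ge\frac{\LPOPT(G)}{n}\sum_{j=k}^{n-1}\frac kj .
\]
Set $a:=n/\ee$, so that $k\le a<k+1$. Using $\ln y\le y-1$,
\[
\sum_{j=k}^{n-1}\frac kj\ge1+k\ln\frac{n}{k+1}=k+1-k\ln\frac{k+1}{a}\ge k+1-\frac ka\,(k+1-a)\ge a .
\]
Theorem~\ref{thm:main} completes the proof.
\end{proof}

As in~\cite{BMR20}, tightness is inherited from the problem without probing. With one offline vertex and all $p_e=1$, no algorithm guarantees a constant fraction larger than $1/\ee$ of the maximum weight for all $n$, even if the weights are i.i.d.\ from an unknown distribution~\cite{CDFS}.

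\section{Conclusion and Open Problems}

Seen from one online vertex, any probing algorithm which respects commitment is a random list of edges, independent of the states of those edges. This fact is all that the configuration LP bound requires, and the four competitive ratios then follow from short calculations.

Commitment enters when we say that the first active probe at $v$ decides the partner of $v$. The step fails for the non-committal benchmark, which chooses its matching after all of its probes, and indeed the LP does not bound that benchmark in general~\cite{BMR20}. Our argument therefore does not settle the question, raised there, of whether the same ratios can be attained against it for arbitrary patience.

\appendix

\section{Solving \ref{LP} Efficiently}\label{app:solve}

This appendix concerns only running time. The method is that of~\cite{BMR20}, and the dynamic program is due to~\cite{PGR,BGMS}. We use a standard consequence of the ellipsoid method~\cite[Chapter~6]{GLS}. Suppose that a rational LP has a finite optimum, polynomially many variables, constraints of polynomial encoding length, and a polynomial time separation oracle. Then an optimal solution to its dual, with polynomial support, can be found in polynomial time.

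\begin{theorem}
For rational inputs, \ref{LP} and its i.i.d.\ version can be solved in polynomial time.
\end{theorem}

\begin{proof}
Take $r_v=1$ outside the i.i.d.\ setting, and eliminate $z$ using \eqref{eq:z}. The dual minimizes $\sum_u\alpha_u+\sum_v r_v\beta_v$ subject to $\alpha\ge0$ and
\[
\beta_v\ge\sum_{u\in U}g_{u,v}(\bm{s})\,(w_{u,v}-\alpha_u)\qquad\forall v\in V,\ \bm{s}\in\scr{C}_v .
\]
To separate these constraints, fix $v$ and set $a_{u,v}:=w_{u,v}-\alpha_u$. We must maximize $\sum_e g_e(\bm{s})\,a_e$ over $\bm{s}\in\scr{C}_v$. If $e$ immediately precedes $f$, then swapping them changes this sum by a non-negative multiple of $p_ep_f(a_f-a_e)$. So if $e_1,\ldots,e_m$ lists $\partial(v)$ in non-increasing order of $a_e$, some maximizer is a subsequence of this list. The best value $D(i,j)$ of a subsequence of $e_i,\ldots,e_m$ of length at most $j$ satisfies
\[
D(i,j)=\max\bigl\{D(i+1,j),\ p_{e_i}a_{e_i}+(1-p_{e_i})\,D(i+1,j-1)\bigr\},
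\]
with $D(m+1,j)=D(i,0)=0$. Computing $D(1,\min\{\ell_v,m\})$ and tracing back gives a maximizer in polynomial time.
\end{proof}

\end{document}
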